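\documentclass[12pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}

\title[The multilinear product rank of the permanent]{The multilinear product rank of the permanent \\ over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

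\begin{document}

\begin{abstract}
We find the smallest number of products in a homogeneous multilinear depth three formula for the $n \times n$ permanent with integer coefficients. For all large $n$ it is $2^n-n$, the size of a shifted form of Ryser's formula. The same holds over the field with two elements. Previously, the exact answer was known when each linear factor is confined to one row of the matrix. The proof counts invertible matrices in affine spaces and has three steps. It shows that a shorter formula would have to agree with a formula of Ryser's type in almost all of its terms. We also list, for every $n \geq 2$, the minimal decompositions of the permanent tensor over the field with two elements.
\end{abstract}

\maketitle

\section{Introduction}

The permanent of an $n \times n$ matrix $X$ is the polynomial
$$ \per_n = \sum_{\sigma \in S_n} X_{1 \sigma(1)} \cdots X_{n \sigma(n)} .$$
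This expression is a sum of $n!$ products of linear forms. Ryser's formula~\cite{Rys63} uses $2^n-1$ products and has integer coefficients. Glynn's formula~\cite{Gly10} uses $2^{n-1}$ products, but divides by two. In this paper, we ask how many products are needed when division is not allowed.

\begin{definition}
A {\em homogeneous depth three formula} for the permanent is an identity
\begin{equation}
\label{eqn:formula}
\per_n = \sum_{s=1}^r \ell_{s1} \cdots \ell_{sn},
\end{equation}
where the $\ell_{si}$ are linear forms in the entries of $X$. The {\em product rank} is the least possible~$r$. The {\em multilinear product rank} is the least $r$ when no variable appears in two factors of the same product. The {\em tensor rank} is the least $r$ when each $\ell_{si}$ involves only the $i$th row of $X$. All three depend on the ring of coefficients.
\end{definition}

The method of partial derivatives shows that the product rank is at least $\binom{n}{\lfloor n/2 \rfloor}$, over any field~\cite{NW96}. This falls short of the formulas above by a factor of order $\sqrt{n}$. Over the complex numbers, the product rank of $\per_3$ is four~\cite{IT16} and the tensor rank of $\per_4$ is eight~\cite{HJK25}. The recent preprint~\cite{RM26} shows that the complex tensor rank is $2^{n-1}$ for all $n$.

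A formula over $\ZZ$ reduces to a formula over $\FF_2$, where the permanent equals the determinant. Houston, Goucher, and Johnston gave a formula with $2^n-n$ terms in characteristic two~\cite{HGJ24}. It attains the tensor rank over $\FF_2$ for $n=3$~\cite{KM21} and $n=4$~\cite{HGJ24}, and Ragel has recently shown that it does so for every $n$~\cite{Rag26}. These results concern formulas that respect the partition of the variables into rows. In a multilinear formula, each product may use its own partition of the $n^2$ variables.

\bigskip

Our first main result says that, for large $n$, this freedom does not save a single product.

\begin{theorem}
\label{thm:A}
For all sufficiently large $n$, the multilinear product rank of $\per_n$ is $2^n-n$, both over $\ZZ$ and over $\FF_2$. Moreover, every formula~\eqref{eqn:formula} over $\ZZ$ or $\FF_2$ satisfies
$$ \sum_{s=1}^r 2^{\,n - \rho_s} \, \geq \, 2^n - n ,$$
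where $\rho_s$ is the dimension of the span of $\ell_{s1}, \ldots, \ell_{sn}$ modulo two.
\end{theorem}

Thus $r \geq 2^n-n$ whenever the factors of each product are linearly independent modulo two, whether or not they share variables. We do not determine the product rank without this hypothesis, and we do not compute how large $n$ must be.

We evaluate~\eqref{eqn:formula} on invertible matrices over a finite field, an idea that goes back to Grigoriev and Karpinski~\cite{GK98}. A product of independent factors is the indicator function of an affine space of codimension $n$, and these spaces must cover $\GL_n(\FF_2)$. Comparing their sizes with that of $\GL_n(\FF_2)$ gives $r \geq 0.288 \cdot 2^n$. A finer count gives $r \geq 2^n - 2^{O(\sqrt{n})}$, but no bound on the size of a single term can do better, see Example~\ref{ex:block}. To reach the exact value we also use the cancellation between terms on the singular matrices.

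Our second main result describes the cases of equality in Ragel's theorem. We write $a_1 \otimes \cdots \otimes a_n$ for the product whose $i$th factor is $\sum_j (a_i)_j X_{ij}$.

\begin{theorem}
\label{thm:B}
Let $n \geq 2$. The decompositions of $\per_n$ over $\FF_2$ into $2^n-n$ non-zero decomposable tensors are
$$ \sum_{x \in \FF_2^n \setminus \{ c_1, \ldots, c_n \}} (x + c_1) \otimes \cdots \otimes (x + c_n), \qquad \text{where } c_1, \ldots, c_n \in \FF_2^n \text{ are distinct.}$$
\end{theorem}

Section~\ref{sec:prelim} gives the upper bound and fixes notation. Section~\ref{sec:flats} estimates the number of invertible matrices in an affine space. We prove Theorem~\ref{thm:A} in Section~\ref{sec:lower} and Theorem~\ref{thm:B} in Section~\ref{sec:tensor}, which ends with three open problems.

\section{Preliminaries}
\label{sec:prelim}

We begin with the upper bound. Shifting the factors in Ryser's formula is a device of Nijenhuis and Wilf~\cite{NW78}. The case $c_i = e_i$ below, taken modulo two, is the formula of~\cite{HGJ24}.

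\begin{proposition}
\label{prop:upper}
For any $c_1, \ldots, c_n \in \{0,1\}^n$,
$$ \per_n = \sum_{x \in \{0,1\}^n} (-1)^{n - x_1 - \cdots - x_n} \, (x - c_1) \otimes \cdots \otimes (x - c_n) .$$
If the $c_i$ are distinct, the sum has $2^n-n$ non-zero terms.
\end{proposition}

\begin{proof}
The alternating sum over $\{0,1\}^n$ sends a polynomial of degree at most $n$ in $x$ to its coefficient of $x_1 \cdots x_n$. Here that coefficient is $\per_n$. The term at $x$ vanishes exactly when $x$ is one of the $c_i$.
\end{proof}

From now on we work over $\FF_2$. Let $V = \FF_2^n$ and $N = 2^n$. We identify $\Mcal = V \otimes V$ with the $n \times n$ matrices, via $u \otimes v = uv^\T$, and set $\langle M, X \rangle = \sum_{i,j} M_{ij} X_{ij}$. Let $\mu$ be the uniform probability measure on $\Mcal$, and let $\nu$ be the uniform probability measure on $\GL_n = \GL_n(\FF_2)$. More than a quarter of all matrices are invertible, so
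$$ \mu(A \cap \GL_n) \leq \nu(A) \leq 4 \mu(A) \qquad \text{for all } A \subset \Mcal. $$

\begin{definition}[Flats]
A {\em flat} is a non-empty affine subspace $\Phi \subset \Mcal$. Its {\em constraint space} $W(\Phi)$ consists of the $M \in \Mcal$ such that $\langle M, \cdot \rangle$ is constant on $\Phi$. We denote the constant by $c_\Phi(M)$. The codimension of $\Phi$ is $\dim W(\Phi)$. The {\em imbalance} of $\Phi$ is
$$ \iota(\Phi) = - \sum_{M \in W(\Phi),\ \rk M = 1} (-1)^{c_\Phi(M)} .$$
\end{definition}

If two flats meet, then $W(\Phi \cap \Phi') = W(\Phi) + W(\Phi')$. For a linear space of matrices $W$, we write $R_k(W)$ for the number of its elements of rank $k$.

\begin{definition}[Stars]
For non-zero $u, v \in V$, we call $S_u = u \otimes V$ a {\em left star} and $S^v = V \otimes v$ a {\em right star}. The {\em kernel flat} $K(S)$ of a star $S$ is its orthogonal complement,
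$$ K(S_u) = \{ X : X^\T u = 0 \}, \qquad K(S^v) = \{ X : Xv = 0 \}. $$
The {\em stars of a pair} $(P,Q)$ of subspaces of $V$ are the $S_u$ with $u \in P$ and the $S^v$ with $v \in Q$. The {\em defect} of a linear space $W \subset \Mcal$ is $n - \max_S \dim (W \cap S)$, where $S$ ranges over all stars.
\end{definition}

We use the following evaluation of Gauss sums on the general linear group.

\begin{theorem}[{see~\cite{LH12}}]
\label{thm:gauss}
If $M \in \Mcal$ has rank $k$, the average of $(-1)^{\langle M, X \rangle}$ over $X \in \GL_n$ is $(-1)^k \kappa_k$, where $\kappa_k = \prod_{i=0}^{k-1} (2^{n-i} - 1)^{-1}$.
\end{theorem}

Expanding the indicator function of a flat $\Phi$ in characters gives, for $W = W(\Phi)$,
\begin{equation}
\label{eqn:fourier}
\frac{\nu(\Phi)}{\mu(\Phi)} = \sum_{M \in W} (-1)^{c_\Phi(M) + \rk M} \kappa_{\rk M}
= 1 + \frac{\iota(\Phi)}{N-1} + O\left( \frac{R_2(W)}{N^2} + \frac{|W|}{N^3} \right).
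\end{equation}
All implied constants in this paper are absolute. In Sections~\ref{sec:flats} and~\ref{sec:lower} we assume that $n$ is sufficiently large.

\section{Invertible matrices in a flat}
\label{sec:flats}

By~\eqref{eqn:fourier}, the number of invertible matrices in a flat is governed by the matrices of low rank in its constraint space. We first bound how many of these there can be. We then study flats of codimension $n$, which are the terms of a formula, and flats of codimension about $2n$, which arise when terms intersect.

\subsection{Matrices of low rank in a linear space}

\begin{lemma}
\label{lem:lowrank}
Let $R$ be a set of matrices over $\FF_2$, each of rank one or two, whose span has dimension at most $d$. Let $D \geq 1$, and assume that each non-zero vector lies in the column space of at most $D$ elements of $R$, and in the row space of at most $D$ elements of $R$. Then $|R| \leq 8^{\sqrt{d}+2} D$.
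\end{lemma}

\begin{proof}
We show by induction on $m \geq 1$ that $|R| \geq 8^m D$ forces the span of $R$ to have dimension at least $3m(m-1)/2$. This gives $m \leq \sqrt{d}+1$, and the lemma follows.

Let $m \geq 2$. For a uniformly random vector $\phi$, set $R' = \{ M \in R : \phi^\T M = 0\}$. The mean of $|R'|$ lies between $|R|/4$ and $|R|/2$. The events $M \in R'$ and $M' \in R'$ are independent if the column spaces of $M$ and $M'$ meet only in zero. For each $M$, this fails for at most $3D$ choices of $M'$. Hence the variance of $|R'|$ is at most $3D|R|/4 < (|R|/8)^2$. We can therefore fix $\phi$ so that $R'$ and $R \setminus R'$ both have at least $8^{m-1}D$ elements.

For $M \in R \setminus R'$, the vector $\phi^\T M$ is non-zero and lies in the row space of $M$. So the linear map $M \mapsto \phi^\T M$ takes at least $8^{m-1}$ values on $R$, and has rank at least $3(m-1)$ on the span of $R$. Its kernel contains $R'$, to which the induction hypothesis applies.
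\end{proof}

\begin{corollary}
\label{cor:lowrank}
Let $W$ be a space of $m \times m$ matrices, of dimension at most $d$, that meets each star in dimension at most $a$. Then
$$ R_1(W) \leq 2^{a} \, 8^{\sqrt{d}+2} \qquad \text{and} \qquad R_2(W) \leq 2^{m+a} \, 64^{\sqrt{d}+2}. $$
\end{corollary}

\begin{proof}
The first bound is Lemma~\ref{lem:lowrank} with $D = 2^a$. Fix $u \neq 0$. A rank two matrix whose column space contains $u$ has rank one modulo $S_u$. The image of $W$ modulo $S_u$ has at most $2^m 8^{\sqrt{d}+2}$ elements of rank one, by Lemma~\ref{lem:lowrank} with $D = 2^m$. Each has at most $2^a$ preimages in $W$. The same holds for row spaces, so the second bound is Lemma~\ref{lem:lowrank} with $D = 2^{m+a} 8^{\sqrt{d}+2}$.
\end{proof}

\begin{corollary}
\label{cor:eighth}
There is $\tau = O(\sqrt{n})$ with the following property. Let $n-2 \leq m \leq n$, and let $\Phi$ be a flat of $m \times m$ matrices with constraint space $W$. At least one eighth of the matrices in $\Phi$ are invertible if either
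\begin{itemize}
\item[(i)] $\dim W \leq n$ and $R_1(W) \leq N/100$, or
\item[(ii)] $\dim W \leq 2.2 n$ and $W$ meets each star in dimension less than $n - \tau$.
\end{itemize}
\end{corollary}

\begin{proof}
It suffices to show that~\eqref{eqn:fourier}, with $m$ in place of $n$, is at least $1/2$. In case (i) the imbalance term has absolute value at most $1/20$, and the error term is $O(1/N)$. In case (ii) the two terms together are at most $2^{-\tau + O(\sqrt{n})} + o(1)$ in absolute value, by Corollary~\ref{cor:lowrank}.
\end{proof}

Next we show that a space with few rank one matrices keeps this property in most quotients. Let $W \subset \Mcal$ have dimension $n$. We call a pair $(P,Q)$ of subspaces {\em good} for $W$ if the quotient map $\pi \colon \Mcal \to (V/P) \otimes (V/Q)$ is injective on $W$ and $R_1(\pi W) \leq N/100$.

\begin{lemma}
\label{lem:good}
Assume $\dim W = n$ and $R_1(W) \leq \eps N$, where $\eps \geq 1/N$. A uniformly random pair $(P,Q)$ of dimensions $(1,1)$, or of dimensions $(2,0)$, is good for $W$ with probability $1 - O(\eps)$.
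\end{lemma}

\begin{proof}
The map $\pi$ lowers the rank of $M$ by at most $\dim (P \cap C) + \dim (Q \cap C') \leq 2$, where $C$ and $C'$ are the column and row spaces of $M$. Hence $\pi M = 0$ has probability $O(1/N)$ if $\rk M = 1$, probability $O(1/N^2)$ if $\rk M = 2$, and is impossible for higher rank. So $\pi$ is injective on $W$ with probability $1 - O(\eps)$. Similarly, a matrix of rank at least two maps to one of rank one with probability $O(1/N)$. The mean of $R_1(\pi W)$ is therefore at most $\eps N + O(1)$, and we apply Markov's inequality.
\end{proof}

\subsection{Flats of codimension $n$}

\begin{definition}
The {\em surplus} of a flat $\Pi$ of codimension $n$ is $\lambda(\Pi) = N^2 \nu(\Pi) - N$.
\end{definition}

Equation~\eqref{eqn:fourier} gives, for $W = W(\Pi)$,
\begin{equation}
\label{eqn:surplus}
\lambda(\Pi) = \frac{N}{N-1} \, \iota(\Pi) + O\left( \frac{R_2(W) + 1}{N} \right) = \iota(\Pi) + O(1).
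\end{equation}

\begin{proposition}
\label{prop:surplus}
Let $\Pi$ be a flat of codimension $n$ whose constraint space $W$ meets a star $S$ in dimension $n-j$. Then at most $2^{j+1}$ rank one elements of $W$ lie outside $S$, and $\lambda(\Pi) \leq 2^{O(1+\sqrt{j})}$.
\end{proposition}

\begin{proof}
By transposing, we may assume $S = S_{u_0}$. The image of $W$ in $(V/\langle u_0 \rangle) \otimes V$ has dimension $j$. A non-zero element of the image lifts to at most two matrices of rank one. This proves the first claim.

Form the bipartite graph whose vertices are the stars, with an edge joining $S_u$ to $S^v$ for each rank one $u \otimes v \in W$. A matching has at most one edge at $S_{u_0}$. The images of its other edges in $(V/\langle u_0 \rangle) \otimes V$ are distinct, and satisfy the hypothesis of Lemma~\ref{lem:lowrank} with $D = 2$ and $d = j$. So every matching has at most $k = 1 + 2 \cdot 8^{\sqrt{j}+2}$ edges. By K\H{o}nig's theorem, some set of at most $k$ stars covers all edges.

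The edges at a star $S'$ are the non-zero elements of the linear space $W \cap S'$. The function $c_\Pi$ is linear, so they contribute at most $1$ to $\iota(\Pi)$ in total. Summing over the cover counts at most $k^2$ edges twice. Hence $\iota(\Pi) \leq k + k^2$, and we use~\eqref{eqn:surplus}.
\end{proof}

In particular, there is $\Lambda = 2^{O(\sqrt{n})}$ such that $\lambda(\Pi) \leq \Lambda$ for every flat of codimension~$n$. It follows that at least $N - \Lambda$ such flats are needed to cover $\GL_n$. The order of the exponent in $\Lambda$ cannot be reduced.

\begin{example}
\label{ex:block}
Let $n = k^2$, and let $\Pi$ consist of the matrices whose top left $k \times k$ block is the identity. The constraint space is $\FF_2^k \otimes \FF_2^k$, and $c_\Pi(u \otimes v) = u^\T v$. Hence $\iota(\Pi) = 2^k - 1$ and $\lambda(\Pi) = 2^{\sqrt{n}} + O(1)$. In comparison, the flat of matrices with all diagonal entries equal to one has surplus $n + O(1)$.
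\end{example}

\subsection{Flats of codimension about $2n$}

\begin{lemma}
\label{lem:reduce}
Let $\dim P + \dim Q \leq 2$. Let $\Phi$ be a flat such that $W(\Phi)$ contains each star of $(P,Q)$, and $\Phi$ lies in none of their kernel flats. Then there are subspaces $P', Q' \subset V$ of equal dimension $m \geq n-2$, with $P \cap P' = Q \cap Q' = 0$, and a flat of $m \times m$ matrices with constraint space $W(\Phi) \cap (P' \otimes Q')$ that has the same proportion of invertible matrices as $\Phi$.
\end{lemma}

\begin{proof}
The vectors $X^\T u$ and $Xv$, for non-zero $u \in P$ and $v \in Q$, are non-zero and do not depend on $X \in \Phi$. If $Q = 0$, let $P'$ be a complement of $P$ and let $Q' = (X^\T P)^\perp$. The case $P = 0$ is the transpose. Otherwise $P = \langle u \rangle$ and $Q = \langle v \rangle$. If $u^\T X v = 1$, let $P' = (Xv)^\perp$ and $Q' = (X^\T u)^\perp$. If $u^\T X v = 0$, let $P'$ be a complement of $P$ in $(Xv)^\perp$, and let $Q'$ be a complement of $Q$ in $(X^\T u)^\perp$.

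View $X$ as a bilinear form. In each case it is block triangular in suitable bases. One diagonal block is the restriction of $X$ to $P' \times Q'$, and the others are invertible. So $X$ is invertible if and only if this restriction is. The restrictions of the elements of $\Phi$ form the required flat.
\end{proof}

\begin{proposition}
\label{prop:dichotomy}
Let $\theta = 2^{-2\tau - 3}$, and let $\Phi$ be a flat of codimension at most $2.1n$. Then one of the following holds.
\begin{itemize}
\item[(i)] We have $\nu(\Phi) \geq \theta \mu(\Phi)$.
\item[(ii)] There is a pair $(P,Q)$ with $\dim P + \dim Q \leq 2$ such that the kernel flats of its stars cover $\Phi$, and each of its stars meets $W(\Phi)$ in dimension at least $n - 2\tau$.
\end{itemize}
In particular, (i) holds if $\Phi$ contains an invertible matrix.
\end{proposition}

\begin{proof}
Start with $P = Q = 0$, and write $Z = W(\Phi) + P \otimes V + V \otimes Q$. Whenever some star that is not a star of $(P,Q)$ meets $Z$ in dimension at least $n - \tau$, add its vector to $P$ or to $Q$. Each step raises $\dim Z$ by at most $\tau$. After three steps we would have $3n - 2 \leq \dim Z \leq 2.1 n + 3 \tau$, so the process stops after at most two.

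Partition $\Phi$ into at most $2^{2\tau}$ flats with constraint space $Z$. If each part lies in the kernel flat of a star of $(P,Q)$, then (ii) holds. Otherwise, apply Lemma~\ref{lem:reduce} to a part that does not. Each star of $P' \otimes Q'$ lies in a star of $\Mcal$ that is not a star of $(P,Q)$, and so meets $Z$ in dimension less than $n - \tau$. By Corollary~\ref{cor:eighth}(ii), at least one eighth of this part is invertible. This gives (i).
\end{proof}

\subsection{Ryser families}

\begin{definition}
The {\em Ryser family} of an affine map $g \colon \Mcal \to V$ consists of the sets
$$ \Psi_x = \{ X \in \Mcal : X^\T x = g(X) \}, \qquad x \in V. $$
\end{definition}

Up to transposition, the terms in Proposition~\ref{prop:upper} are the indicator functions of a Ryser family. We show that no choice of $g$ gives a noticeably larger total surplus.

\begin{proposition}
\label{prop:ryser}
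Let $E \subset V$ be such that $\Psi_x$ is a flat of codimension $n$ for all $x \in E$. Then $\sum_{x \in E} \lambda(\Psi_x) \leq (n + o(1)) N$, uniformly in $g$ and $E$.
\end{proposition}

\begin{proof}
Define a linear map $G \colon V \to \Mcal$ by letting $\langle Gv, X \rangle$ be the linear part of $v^\T g(X)$. For $x \in E$, the map $v \mapsto x \otimes v + Gv$ is an isomorphism from $V$ to $W(\Psi_x)$. Call $v \neq 0$ an eigenvector, with eigenvalue $y \in V$, if $Gv = y \otimes v$. Such a $v$ is a common eigenvector of the $n$ operators $v \mapsto (Gv)^\T e_i$. So eigenvectors with distinct eigenvalues are linearly independent, and the number $t$ of eigenvalues is at most $n$.

For $x \in E$, each eigenspace maps onto a linear subspace of a star, and contributes at most $1$ to $\iota(\Psi_x)$. Now let $v \neq 0$ be a vector that is not an eigenvector. The class of $Gv$ modulo $S^v$ is non-zero, so $x \otimes v + Gv$ has rank one for at most two values of $x$. Let $h$ be the number of $v$ with $\rk Gv \leq 3$. Then
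$$ \sum_{x \in E} \iota(\Psi_x) \leq tN + 2h \qquad \text{and} \qquad R_2(W(\Psi_x)) \leq h .$$
By~\eqref{eqn:surplus}, the total surplus is at most $tN + O(h + n)$. This suffices if $t \leq n/2$.

If $t > n/2$, we show that $h = o(N)$. Choose $k \geq \log_2 t$ linearly independent eigenvalues, and let $U$ be the span of one eigenvector for each. In suitable bases, $G(U)$ is the space of diagonal matrices supported on the leading $k \times k$ block. Let $v$ be uniform in a coset of $U$, and reveal these $k$ diagonal entries of $Gv$ one at a time. At most one value of the $i$th entry gives the leading $i \times i$ block the same rank as the leading $(i-1) \times (i-1)$ block. So $h/N$ is at most the probability of at most three heads in $k$ tosses of a fair coin, which tends to zero.
\end{proof}

\section{A lower bound on the number of products}
\label{sec:lower}

In this section we prove the following statement about flats.

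\begin{theorem}
\label{thm:flats}
Let $n$ be sufficiently large, and let $\Pi_1, \ldots, \Pi_r$ be flats of codimension $n$. Assume that every invertible matrix lies in at least one of them, and that no singular matrix lies in exactly one. Then $r \geq N - n$.
\end{theorem}

Assume for contradiction that $r \leq N - n - 1$. We refer to the $\Pi_s$ as {\em terms}. Write $\lambda_s = \lambda(\Pi_s)$, and let $m(X)$ be the number of terms that contain $X$. We have
$$ 0 \, \leq \, \EE_\nu (m-1) \, = \, \sum_s \nu(\Pi_s) - 1 \, = \, \frac{r - N}{N} + \frac{1}{N^2} \sum_s \lambda_s .$$
Hence
\begin{equation}
\label{eqn:budget}
\sum_s \lambda_s \geq (n+1) N \qquad \text{and} \qquad \EE_\nu(m-1) \leq \frac{\Lambda}{N}.
\end{equation}
The second inequality says that the terms almost partition $\GL_n$. We contradict the first in three steps.
\begin{enumerate}
\item[Step 1.] Find a term $\Pi$ that shares few invertible matrices with other terms, and whose constraint space has few matrices of rank one.
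\item[Step 2.] Show that almost all other terms meet $\Pi$ exactly where a kernel flat does.
\item[Step 3.] Show that almost all terms belong to one Ryser family.
\end{enumerate}

\subsection{Step 1}

Call a power of two $J \geq n/2$ {\em frequent} if at least $N/J^2$ terms have surplus greater than $J$. If $J$ is not frequent, the terms with $J < \lambda_s \leq 2J$ have total surplus at most $2N/J$. If no $J$ were frequent, we would have $\sum_s \lambda_s \leq nN + 8N/n$, contrary to~\eqref{eqn:budget}. Let $I$ be the largest frequent value. Then $n/2 \leq I \leq \Lambda$, and
\begin{equation}
\label{eqn:tail}
\sum_{s \, : \, \lambda_s > 2I} \lambda_s \leq \frac{2N}{I}.
\end{equation}
Set $\eps = I^{-4}$. Then $\eps = o(1)$. Also $\eps \geq \Lambda^{-4}$, so any quantity of size $2^{O(\sqrt{n})}$ is $O(\eps N)$.

\begin{proposition}
\label{prop:step1}
There is a term $\Pi$, with constraint space $W$, such that
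$$ \nu( \Pi \cap \{ m \geq 2 \} ) \leq \frac{2 \Lambda^3}{N^2}, \qquad R_1(W) \leq \eps N, $$
and the defect of $W$ is greater than $14$.
\end{proposition}

\begin{proof}
We have $\sum_s \nu(\Pi_s \cap \{ m \geq 2\}) \leq 2 \EE_\nu(m-1) \leq 2 \Lambda/N$. At least $N/\Lambda^2$ terms have surplus greater than $I$, so one of them satisfies the first inequality. Call it $\Pi$, and let $j$ be the defect of $W$. Proposition~\ref{prop:surplus} gives $n/2 \leq I \leq 2^{O(1+\sqrt{j})}$. For large $n$, it follows that $j > 14$ and $3 \cdot 2^{-j} \leq I^{-4}$. If $j \leq n/2$ then $R_1(W) \leq 2^{n-j} + 2^{j+1} \leq \eps N$, by Proposition~\ref{prop:surplus}. If $j > n/2$ then $R_1(W) \leq 2^{n/2 + O(\sqrt{n})} \leq \eps N$, by Corollary~\ref{cor:lowrank}.
\end{proof}

We fix $\Pi$ and $W$ for the rest of the section. For any star $S$ we have $\mu(\Pi \cap K(S)) \leq |W \cap S|/N^2$. A rank one matrix lies in two stars, so every set $\Scal$ of stars satisfies
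\begin{equation}
\label{eqn:kernels}
\sum_{S \in \Scal} \mu(\Pi \cap K(S)) \leq \frac{|\Scal| + 2 \eps N}{N^2}.
\end{equation}

\subsection{Step 2}

An {\em overlap} is a non-empty intersection of $\Pi$ with another term. Each overlap is a flat of codimension at most $2n$. By hypothesis, the overlaps cover the singular matrices in $\Pi$. We call a subset of $\Pi$ {\em small} if its measure under $\mu$ is $O(\eps/N)$.

\begin{lemma}
\label{lem:regular}
The union of the overlaps that contain an invertible matrix is small.
\end{lemma}

\begin{proof}
In this proof we consider only such overlaps. Their union $\Omega$ has $\nu(\Omega) \leq 2 \Lambda^3/N^2$. By Proposition~\ref{prop:dichotomy}, each overlap $\Phi$ satisfies
\begin{equation}
\label{eqn:overlap}
\frac{\theta}{N^2} \leq \theta \mu(\Phi) \leq \nu(\Phi) \leq \frac{2\Lambda^3}{N^2}.
\end{equation}
In particular, it has codimension at least $2n - O(\sqrt{n})$.

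Let $k = \lceil 8 \Lambda^3/\theta \rceil$ and $\eta = \theta/(4kN^2)$. Choose a maximal set $\Tcal$ of overlaps such that $\mu(\Phi \cap \Phi') \leq \eta$ for all distinct $\Phi, \Phi' \in \Tcal$. If $\Tcal$ contained $k$ overlaps, inclusion--exclusion would give
$$ \nu(\Omega) \geq \frac{k \theta}{N^2} - \binom{k}{2} 4 \eta \geq \frac{k \theta}{2N^2} \geq \frac{4 \Lambda^3}{N^2}. $$
Hence $|\Tcal| < k = 2^{O(\sqrt{n})}$.

Let $\Phi$ be any overlap. By maximality, some $\Phi' \in \Tcal$ has $\mu(\Phi \cap \Phi') > \eta$. The space $Z = W(\Phi) + W(\Phi')$ then has dimension at most $2n + O(\sqrt{n})$, and $W(\Phi')$ has codimension $O(\sqrt{n})$ in $Z$. The translates of $\Phi'$ cut $\Phi$ into flats with constraint space $Z$, each of measure greater than $\eta$ under $\mu$. We apply Proposition~\ref{prop:dichotomy} to each of these parts.

A part in case (i) lies in a translate of $\Phi'$ whose intersection with $\Omega$ has measure at least $\theta \eta$ under $\nu$. The translates are disjoint, so each $\Phi' \in \Tcal$ has at most $\nu(\Omega)/(\theta \eta) \leq 2^{O(\sqrt{n})}$ translates of this kind. By~\eqref{eqn:overlap}, all of them together, over all $\Phi' \in \Tcal$, have measure at most $2^{O(\sqrt{n})}/N^2$ under $\mu$.

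A part in case (ii) is covered by kernel flats of stars that meet $W(\Phi')$ in dimension at least $n - O(\sqrt{n})$. Fix $\Phi'$, and let $P$ and $Q$ be spanned by the vectors of all such left and right stars. Then $\dim P + \dim Q \leq 2$, since otherwise $\dim W(\Phi') \geq 3n - O(\sqrt{n})$. So there are at most three such stars for each $\Phi'$, and at most $3k$ in total. Their kernel flats meet $\Pi$ in a small set, by~\eqref{eqn:kernels}.
\end{proof}

\begin{lemma}
\label{lem:twostars}
The union of the overlaps that contain no invertible matrix, and lie in no kernel flat, is small.
\end{lemma}

\begin{proof}
Let $\Phi$ be such an overlap, and let $(P,Q)$ be given by Proposition~\ref{prop:dichotomy}(ii). At most three kernel flats cover $\Phi$, and each covers at most half. So two of them each cover at least a quarter. The two stars meet $W(\Phi)$ in dimension at least $n-2$, and their sum is $T = P \otimes V + V \otimes Q$. Hence $\dim (W(\Phi) \cap T) \geq 2n - 5$. Since $W \subset W(\Phi)$ and $\dim W(\Phi) \leq 2n$, the space $W \cap T$ has codimension at most five in $W$.

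Suppose another overlap gave a different pair $(P',Q')$, with space $T'$. Taking one basis adapted to $P$ and $P'$, and one adapted to $Q$ and $Q'$, we see that
$$ T \cap T' = (P \cap P') \otimes V + V \otimes (Q \cap Q') + P \otimes Q' + P' \otimes Q .$$
The first two summands together are zero or a star. The last two together have dimension at most four. As $\dim (W \cap T \cap T') \geq n - 10$, the defect of $W$ would be at most $14$. So all of these overlaps give the same pair, and lie in the same three kernel flats. We conclude by~\eqref{eqn:kernels}.
\end{proof}

Call a star $S$ {\em matched} if $W \cap S = 0$ and $\Pi \cap K(S)$ is an overlap.

\begin{proposition}
\label{prop:step2}
Either all but $O(\sqrt{\eps} N)$ left stars are matched, or all but $O(\sqrt{\eps} N)$ right stars are matched.
\end{proposition}

\begin{proof}
At most $2 \eps N$ stars have $W \cap S \neq 0$. By~\eqref{eqn:kernels}, their kernel flats meet $\Pi$ in a small set. If $W \cap S = 0$, then $\Pi \cap K(S)$ has codimension $2n$, and equals any overlap that it contains. Together with Lemmas~\ref{lem:regular} and~\ref{lem:twostars}, this shows that the singular matrices in $\Pi$ that lie in no kernel flat of a matched star form a small set.

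Let $(\langle u \rangle, \langle v \rangle)$ be good for $W$. The space $K(S_u) \cap K(S^v)$ has codimension $2n-1$, and consists of the bilinear forms on $V/\langle u \rangle \times V/\langle v \rangle$. It meets $\Pi$ in a flat of $(n-1) \times (n-1)$ matrices, whose constraint space is the $n$-dimensional space $\pi W$. By Corollary~\ref{cor:eighth}(i), the matrices in $\Pi$ with left kernel $\langle u \rangle$ and right kernel $\langle v \rangle$ have measure at least $1/(4N^3)$ under $\mu$. These sets are disjoint for different pairs $(u,v)$.

Let $\alpha$ and $\beta$ be the proportions of left and right stars that are not matched. By Lemma~\ref{lem:good},
$$ (\alpha \beta - O(\eps)) \frac{(N-1)^2}{4N^3} \leq O\left( \frac{\eps}{N} \right). $$
Hence $\alpha \beta = O(\eps)$.
\end{proof}

\subsection{Step 3}

After transposing all the terms if necessary, we may assume that the first case of Proposition~\ref{prop:step2} holds.

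\begin{proposition}
\label{prop:step3}
There is a Ryser family whose members account for all but $O(\sqrt{\eps} N)$ of the terms, with each member used at most once.
\end{proposition}

\begin{proof}
Write $\Pi = \{ X : f(X) = 0 \}$ for an affine map $f \colon \Mcal \to V$. For each matched $S_u$, choose a term $\Pi_u$ with $\Pi \cap \Pi_u = \Pi \cap K(S_u)$. Then $W(\Pi_u)$ is a complement of $W$ in $W \oplus S_u$. The equations of $\Pi_u$ vanish on $\Pi \cap K(S_u)$, so they are linear combinations of the entries of $X^\T u$ and $f(X)$. Therefore
$$ \Pi_u = \{ X : X^\T u = B_u f(X) \} $$
for some $n \times n$ matrix $B_u$. We show that $B_u$ is the same for almost all $u$.

We first discard two kinds of $u$. If $\Pi_u = \Pi_{u'}$ with $u \neq u'$, then $W \subset S_u + S_{u'}$. Since $W$ is not a star, the column spaces of its elements then span $\langle u, u' \rangle$. This affects at most three vectors $u$. If $\rk B_u \leq 2$, then $W(\Pi_u) \cap S_u = u \otimes \ker B_u^\T$ has dimension at least $n-2$, and $c_{\Pi_u}$ vanishes on it. Proposition~\ref{prop:surplus} and~\eqref{eqn:surplus} give $\lambda(\Pi_u) \leq -N/4 + O(1)$. There are $O(\Lambda)$ such terms, because $\sum_s \lambda_s \geq 0$ and each $\lambda_s \leq \Lambda$. The remaining vectors $u$ form a set $E$ with $|E| \geq (1 - O(\sqrt{\eps}))N$.

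We now lower bound the intersections of pairs. Let $u, u' \in E$ have $B_u \neq B_{u'}$. Put $L = \langle u, u' \rangle$, and assume $(L,0)$ is good for $W$. Then the affine map $X \mapsto (f(X), X^\T u, X^\T u')$ is onto $V^3$. For each $y \in V$, its fibre over $(y, B_u y, B_{u'} y)$ lies in $\Pi_u \cap \Pi_{u'}$. The vectors $B_u y$ and $B_{u'} y$ are linearly independent for a proportion at least $1 - \frac18 - \frac18 - \frac12 = \frac14$ of the $y$. For such $y$, apply Lemma~\ref{lem:reduce} to the fibre and the pair $(L,0)$. The quotient map $\pi$ embeds the resulting constraint space $(W + L \otimes V) \cap (P' \otimes Q')$ in $\pi W$, and preserves the ranks of its elements. By Corollary~\ref{cor:eighth}(i), at least one eighth of the fibre is invertible. Hence $\nu(\Pi_u \cap \Pi_{u'}) \geq 1/(32 N^2)$. Let $\rho$ be the proportion of pairs in $E$ with $B_u \neq B_{u'}$. There are at least $N^2/4$ pairs in $E$, so Lemma~\ref{lem:good} gives
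\begin{equation}
\label{eqn:pairs}
\sum_{\{u, u'\} \subset E} \nu(\Pi_u \cap \Pi_{u'}) \geq \frac{\rho}{128} - O(\eps).
\end{equation}

Next we upper bound the intersections of triples. Let three distinct vectors of $E$ span a space $L$, of dimension $l \in \{2,3\}$. The intersection of the three terms is a union of at most $N$ flats with constraint space $W + L \otimes V$, one for each value of $f$. So its measure under $\mu$ is at most $N^{-l} |W \cap (L \otimes V)|$. A fixed non-zero matrix lies in $L \otimes V$ for a proportion $O(1/N)$ of the spaces $L$ of dimension $l$. The average of $|W \cap (L \otimes V)|$ is therefore $O(1)$. There are $O(N^l)$ spaces $L$, and each is spanned by $O(1)$ triples. Hence
\begin{equation}
\label{eqn:triples}
\sum_{\{u, u', u''\} \subset E} \nu(\Pi_u \cap \Pi_{u'} \cap \Pi_{u''}) = O(1).
\end{equation}

Keep each $u \in E$ independently with probability $\eps$, and let $b(X)$ count the vectors $u$ that are kept and have $X \in \Pi_u$. On $\GL_n$ we have
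$$ m - 1 \geq \max \{ b - 1, 0 \} \geq \binom{b}{2} - \binom{b}{3}. $$
Taking expectations, and using~\eqref{eqn:budget},~\eqref{eqn:pairs} and~\eqref{eqn:triples}, gives
$$ \frac{\Lambda}{N} \geq \frac{\eps^2 \rho}{128} - O(\eps^3). $$
Since $\eps \geq \Lambda^{-4}$, it follows that $\rho = O(\eps)$. So there is a matrix $B$ with $B_u = B$ for all but $O(\eps N)$ vectors $u \in E$. For these $u$, the term $\Pi_u$ is the member $\Psi_u$ of the Ryser family of $g = Bf$. As $r \leq N$, only $O(\sqrt{\eps} N)$ other terms remain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flats}]
The terms in the Ryser family of Proposition~\ref{prop:step3} have total surplus at most $(n + o(1))N$, by Proposition~\ref{prop:ryser}. By~\eqref{eqn:tail}, the other terms have total surplus at most
$$ 2I \cdot O(\sqrt{\eps} N) + \frac{2N}{I} = O\left( \frac{N}{I} \right) = o(N). $$
Hence $\sum_s \lambda_s \leq (n + o(1))N$, which contradicts~\eqref{eqn:budget}.
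\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Reduce~\eqref{eqn:formula} modulo two, and evaluate it on $\Mcal$. The left side is the indicator function of $\GL_n$. The $s$th product is zero, or is the indicator function of a flat of codimension $\rho_s$. Split that flat into $2^{n - \rho_s}$ flats of codimension $n$. Each invertible matrix lies in an odd number of the resulting flats, and each singular matrix in an even number. Theorem~\ref{thm:flats} gives $\sum_s 2^{n-\rho_s} \geq N - n$, even if we omit the products that vanish modulo two. In a multilinear formula, every other product has $\rho_s = n$. So $r \geq N-n$, and Proposition~\ref{prop:upper} attains this bound.
\end{proof}

\section{The minimal tensor decompositions}
\label{sec:tensor}

In this section we prove Theorem~\ref{thm:B}, so $n \geq 2$ is arbitrary. For a tuple $a = (a_1, \ldots, a_n)$ of non-zero vectors, the tensor $a_1 \otimes \cdots \otimes a_n$ is the indicator function of the flat
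$$ \Pi_a = \{ X : e_i^\T X a_i = 1 \text{ for all } i \}. $$
We call $a$ and $b$ {\em equivalent} if $a_i + b_i$ does not depend on $i$.

\begin{lemma}
\label{lem:single}
We have $1 \leq N \nu(\Pi_a) \leq p_n$, where $p_n = \sum_{k=0}^n \binom{n}{k} \kappa_k$.
\end{lemma}

\begin{proof}
The constraint space consists of the matrices $\sum_{i \in A} e_i \otimes a_i$ for $A \subset \{1, \ldots, n\}$. By~\eqref{eqn:fourier} we have $N \nu(\Pi_a) = \sum_k w_k \kappa_k$, where $w_k$ is the sum of $(-1)^{|A| - k}$ over the sets $A$ such that $\{ a_i : i \in A\}$ has rank $k$. Whitney's broken circuit theorem, see~\cite{Bjo92}, says that $w_k$ is the number of $k$-element sets that contain no broken circuit of the matroid of $a_1, \ldots, a_n$. So $w_0 = 1$ and $0 \leq w_k \leq \binom{n}{k}$.
\end{proof}

\begin{lemma}
\label{lem:pair}
If $a$ and $b$ are not equivalent, then $\nu(\Pi_a \cap \Pi_b) \geq 1/(4N^2)$.
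\end{lemma}

\begin{proof}
The $i$th row of a matrix in $\Pi_a \cap \Pi_b$ ranges over an affine space $A_i$, with at least $N/4$ elements, whose linear span is $H_i = (a_i + b_i)^\perp$. After reordering the rows, we may assume that $H_n$ is a hyperplane and $H_1 \not\subset H_n$.

Choose the first row in $A_1 \setminus H_n$, in at least $N/8$ ways. For $1 < k < n$, the span of the earlier rows has at most $2^{k-2}$ points in $A_k$. This leaves at least $\frac{N}{4}(1 - 2^{k-n})$ choices of a $k$th row outside that span. The first $n-1$ rows span a hyperplane other than $H_n$, which leaves at least $N/8$ choices for the last row. Dividing the product of these numbers by $|\GL_n| = N^n \prod_{i=1}^n (1 - 2^{-i})$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The sums in the statement are decompositions, by Proposition~\ref{prop:upper}. Conversely, take a decomposition with $r = N-n$ terms, and let $m(X)$ be the number of terms that are non-zero at $X$. Lemma~\ref{lem:single} gives
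$$ \EE_\nu(m-1) \leq \sigma_n := \frac{r p_n}{N} - 1. $$
Suppose that the terms are not all equivalent. A term in a smallest equivalence class is inequivalent to at least $r/2$ others. Counting only the matrices in its flat, Lemma~\ref{lem:pair} gives $\EE_\nu(m-1) \geq r/(8N^2)$. We show that this cannot happen.

We have $\sigma_2 = 0$, and $\sigma_4 = 1/210 < 12/(8 \cdot 16^2)$. For $n = 3$, the chosen term shares one of the $168$ invertible matrices with each of at least three others. So $\EE_\nu(m-1) \geq 3/168$, whereas $\sigma_3 = 2/168$. For $n \geq 5$, we use
$$ 1 + n \kappa_1 + \binom{n}{2} \kappa_2 = 1 + \frac{n}{N-1} \left( 1 + \frac{n-1}{N-2} \right) \leq 1 + \frac{n}{N-1} \cdot \frac{N-1}{N-n} = \frac{N}{r}. $$
Hence $\sigma_n \leq r q_n/N$, where $q_n = \sum_{k \geq 3} \binom{n}{k} \kappa_k$, and it suffices to check $q_n < 1/(8N)$. We have $q_5 = 36/9765 < 1/256$ and $q_6 \leq 42/29295 < 1/512$. For $n \geq 7$,
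$$ q_n \leq N \kappa_3 = \frac{8N}{(N-1)(N-2)(N-4)} < \frac{1}{8N}. $$

So all terms are equivalent. That is, there are $c_1, \ldots, c_n$ such that each term is $(x + c_1) \otimes \cdots \otimes (x + c_n)$ for some $x \notin \{ c_1, \ldots, c_n\}$. This tensor is non-zero at $X$ if and only if $(Xx)_i = 1 + (Xc_i)_i$ for all $i$. For invertible $X$, exactly one $x$ solves these equations. Each $x \notin \{ c_1, \ldots, c_n\}$ is the solution for some invertible $X$, by Lemma~\ref{lem:single}. So every such $x$ occurs in the decomposition. As there are $N - n$ terms, the $c_i$ are distinct and each $x$ occurs once.
\end{proof}

The following problems remain open.
\begin{itemize}
\item Decide whether Theorem~\ref{thm:A} holds for every $n$.
\item Find the product rank of $\per_n$ over $\ZZ$ or $\FF_2$. A product whose factors are dependent modulo two can contain far more invertible matrices than a flat of codimension $n$, so the terms need not come close to partitioning $\GL_n$.
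\item Find the tensor rank of $\per_n$ over the other fields of characteristic two. Proposition~\ref{prop:upper} still applies, but our lower bounds use that a non-zero linear form vanishes on half of all matrices.
\end{itemize}

\end{document}
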